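\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\risk}{\mathbf{R}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\aphci}{\textsc{aph-ci}}
\newcommand{\aphcs}{\textsc{aph-cs}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

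\title{Post-Hoc and Anytime-Valid Inference\\ for Every Asymptotically Linear Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Wald interval needs an asymptotically linear estimator and a consistent standard error. We show that, for iid data, nothing more is needed for inference at data-dependent significance levels and sample sizes. From any such estimator we build a statistic that is asymptotically equivalent to the Wald statistic and has sub-Gaussian tails with the optimal constant. We assume no rate for the remainder and no moment beyond the variance of the influence function. We then determine exactly which Gaussian post-hoc intervals have large-sample counterparts: those whose risk stays at most one under an infinitesimal increase of the noise level. This condition is sufficient in every asymptotically linear problem. It is necessary for every procedure, already for a mean with finite variance, which answers a question of Chugg, Gauthier, Jordan, Ramdas and Waudby-Smith about the need for truncation. Finally, the same statistic turns any Brownian post-hoc confidence sequence, widened by an arbitrarily small factor, into an asymptotic one with infinite horizon. The widening cannot be dropped in general.
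\end{abstract}

{\small\setcounter{tocdepth}{2}\tableofcontents}

\section{Introduction}

Most confidence intervals reported in practice have the form $\hat\theta_n\pm z\hat\sigma_n/\sqrt n$. They are justified by showing that $\hat\theta_n$ differs from an average of iid terms by $o_P(n^{-1/2})$. This one argument covers means, quantiles, regression coefficients, smooth M-estimators and debiased machine learning \cite{vdv,dml}. It requires both the level $\alpha$ and the sample size $n$ to be fixed in advance.

Chugg et al.\ \cite{source} introduced a large-sample guarantee that allows $\alpha$ to depend on the data. They ask for intervals $\calH_n(\alpha)$ satisfying
\begin{equation}\label{eq:intro}
\limsup_{n\to\infty}\E_P\left[\sup_{\alpha>0}\frac{\ind{\theta(P)\notin\calH_n(\alpha)}}{\alpha}\right]\le 1 ,
\end{equation}
and they construct such intervals for the mean. The quantity inside the expectation is unbounded, so convergence in distribution does not imply \eqref{eq:intro}. An event of vanishing probability, which a Wald interval may ignore, can make the expectation diverge.

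\begin{tcolorbox}[breakable,sharp corners,colback=pink!10]
An analyst estimates a treatment effect with a cross-fitted doubly robust estimator. The usual conditions say that the product of two nuisance errors is $o_P(n^{-1/2})$, and this justifies a 95\% interval. The analyst would now like to choose the level after seeing the estimate, and to collect more data if the result is unclear. For the first, one would need to know how badly the nuisance fits behave when they fail. For the second, current methods ask for almost-sure rates. The conditions that justified the original interval supply neither.
\end{tcolorbox}

This raises two questions. The first is whether post-hoc inference is available wherever Wald inference is, under the same assumptions. The second is what it must cost. Every construction in \cite{source} is truncated, either explicitly or through a restriction on the mixing distribution. The authors conjecture that some truncation is unavoidable, and leave the formalization open \cite[Section 3.4]{source}.

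We answer both questions. Suppose that one observes a single Gaussian with standard deviation $\sigma$, and reports at level $\alpha$ the interval of half-width $w(\alpha)\sigma$ around it. If this procedure has post-hoc risk at most one and
\begin{equation}\label{eq:gap}
\liminf_{\alpha\to0}\frac{w(\alpha)}{\sqrt{2\log(1/\alpha)}}>1,
\end{equation}
then every asymptotically linear estimator yields intervals that satisfy \eqref{eq:intro} and agree to first order with $\hat\theta_n\pm w(\alpha)\hat\sigma_n/\sqrt n$. If either condition fails, then no procedure attains these widths for the mean over the class of laws with finite variance.

\subsection{Contributions and outline}

Section~\ref{sec:prelim} gives the definitions. Our results are as follows.
\begin{enumerate}
\item Section~\ref{sec:medians} shows that the median of an estimator over subsamples is linear with exponentially high probability, simultaneously over time, even though the estimator itself is linear only in probability (Theorem~\ref{thm:linear}). Section~\ref{sec:statistic} uses this to build a sub-Gaussian version of the Wald statistic (Theorem~\ref{thm:stat}). The construction calls the estimator as a black box and does not use its influence function.
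\item Section~\ref{sec:char} proves the characterization described above (Theorem~\ref{thm:char}). One consequence is that the method of mixtures is available exactly for sub-Gaussian priors. Section~\ref{sec:range} shows that the levels at which an interval can be informative are exactly those of order $e^{-o(n)}$.
\item Section~\ref{sec:seq} transfers e-processes for Brownian motion to every asymptotically linear problem, over an infinite horizon (Theorem~\ref{thm:seq}). At a fixed level this gives confidence sequences with Brownian boundaries and no almost-sure assumptions (Corollary~\ref{cor:fixed}). At post-hoc levels an arbitrarily small widening suffices, and some widening is necessary (Proposition~\ref{prop:seqlower}).
\end{enumerate}
The risk and coverage guarantees hold uniformly over any class of distributions on which the Wald assumptions hold uniformly. The longer proofs are in Appendix~\ref{app:proofs}.

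\subsection{Related work}

The link between e-values and data-dependent levels is developed in \cite{grunwald,koning}. Asymptotic e-values were introduced by Ignatiadis, Wang and Ramdas \cite{iwr}. Chugg et al.\ \cite{source} used them to obtain \eqref{eq:intro}, and Martinez-Taboada, Chugg and Ramdas \cite{bentkus} gave sharper choices. These constructions concern the mean, and the untruncated ones rely on properties of self-normalized sums such as the sub-Gaussian bound of Gin\'e, G\"otze and Mason \cite{ggm}. Theorem~\ref{thm:stat} supplies a bound of that kind for general estimators.

Ramdas \cite{ramdas} showed that the best exponential growth rate of a pointwise asymptotic e-value is the Kullback--Leibler distance to the null. For a mean with finite variance this distance is zero, so the impossibility in Proposition~\ref{prop:range} is in essence a case of his theorem. Growth rates do not detect the obstruction \eqref{eq:gap}, which concerns the scale $n^{-1/2}$.

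Time-uniform limit theory with a burn-in goes back to Robbins and Siegmund \cite{rs}. Its extensions to semiparametric estimators \cite{ws,dalal} control the remainder along the whole sequence, typically through almost-sure rates. The post-hoc confidence sequence in \cite{source} concerns the mean, needs $2+\delta$ moments, and never reaches levels below a power of the inverse burn-in. Massiani, Schulze and Mollenhauer \cite{msm} argue that infinite horizons exclude natural constructions, and study finite ones. Theorem~\ref{thm:seq} shows that an infinite horizon is attainable under the Wald assumptions alone.

Several of our tools are known. Medians of subsample estimates appear in \cite{buhlmann,minskerstrawn}. Minsker \cite{minsker,minsker2} showed that for the sample mean, with more than two moments, they can attain the sharp sub-Gaussian constant. Letting the number of blocks depend on the level, and intersecting the resulting intervals, are devices from robust mean estimation \cite{dllo}. Lemma~\ref{lem:vote} combines Hoeffding's argument for U-statistics \cite{hoeffding} with a reverse martingale, as in \cite{manole}. Our lower bounds use the hidden atom of Bahadur and Savage \cite{bs} and a Baire category argument, a method applied to other asymptotic questions in \cite{dp,ramdas}.

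\subsection{Notation and background}

The observations $X_1,X_2,\dots$ are iid from some $P\in\calP$ on an arbitrary measurable space, and $\theta(P)\in\R$ is the estimand. We write $\bar f_k=k^{-1}\sum_{i\le k}f(X_i)$. Let $[k]_b$ be the set of ordered $b$-tuples of distinct elements of $\{1,\dots,k\}$. For $I\in[k]_b$, the corresponding subsample is $X_I$, and $\bar f_I$ is the average of $f$ over it.

Throughout, $Z$ is standard normal, with density $\varphi$ and distribution function $\Phi$, and $\psi(z)=\Pr(|Z|\ge z)$. We often use that $-\log\psi(z)\sim z^2/2$ as $z\to\infty$. We write $\calM_2$ for the laws on $\R$ with variance $\sigma_P^2\in(0,\infty)$, and $\mu(P)$ for the mean. Confidence sets are assumed to have measurable endpoints.

\section{Preliminaries}\label{sec:prelim}

\subsection{Asymptotic post-hoc confidence intervals}

The \emph{risk} of a family $\calH=(\calH(\alpha))_{\alpha>0}$ of random sets is
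\[
\risk(\calH;P)=\E_P\left[\sup_{\alpha>0}\frac{\ind{\theta(P)\notin\calH(\alpha)}}{\alpha}\right].
\]

\begin{definition}[\cite{source}]
A sequence $(\calH_n)$ is an \emph{asymptotic post-hoc confidence interval} (\aphci) if $\limsup_n\risk(\calH_n;P)\le1$ for each $P\in\calP$. It is \emph{$\calP$-uniform} if $\limsup_n\sup_{P\in\calP}\risk(\calH_n;P)\le1$.
\end{definition}

If $\calH_n(\alpha)=\{\theta:E_n(\theta)<1/\alpha\}$ with $E_n\ge0$, then the risk equals $\E_P[E_n(\theta(P))]$. Such a family is therefore an \aphci{} exactly when $E_n(\theta(P))$ is an \emph{asymptotic e-variable}, that is, has expectation at most $1+o(1)$.

\subsection{The Gaussian benchmark}

Let $g:[0,\infty)\to[0,\infty)$ be nondecreasing and right-continuous. Define
\[
w(\alpha)=\inf\{z\ge0:g(z)\ge1/\alpha\},\qquad r_g(s)=\E\,g(s|Z|),\qquad r_g(1+)=\lim_{s\downarrow1}r_g(s).
\]
Then $g(z)\ge1/\alpha$ if and only if $z\ge w(\alpha)$. Given one observation $Y\sim N(\theta,s^2)$, the open intervals $(Y\pm w(\alpha))$ have risk $r_g(s)$. So $r_g(1)\le1$ says that the procedure is post-hoc valid at unit noise. The condition $r_g(1+)\le1$ says that this validity is stable under a small increase of the noise.

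\subsection{Asymptotically linear estimators}

Let $\hat\theta_n\in\R$ and $\hat\sigma_n>0$ be measurable functions of $n$ observations. They need not be symmetric, and any auxiliary randomness can be included in the $X_i$.

\begin{definition}
\emph{Condition} (L) holds if for each $P\in\calP$ there are $\sigma_P\in(0,\infty)$ and a function $\phi=\phi_P$ with $\E_P\phi=0$ and $\E_P\phi^2=1$, such that
\[
\Delta_n:=\sqrt n\left|\frac{\hat\theta_n-\theta(P)}{\sigma_P}-\bar\phi_n\right|+\left|\frac{\hat\sigma_n}{\sigma_P}-1\right|\longrightarrow0\quad\text{in $P$-probability}.
\]
It holds \emph{uniformly} if $\sup_PP(\Delta_n>\delta)\to0$ for each $\delta>0$, and $\sup_P\E_P[\phi_P^2\ind{|\phi_P|>M}]\to0$ as $M\to\infty$.
\end{definition}

Our constructions do not depend on $\calP$. Each uniform result below therefore gives a pointwise result under (L), by applying it to the singletons $\{P\}$.

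\begin{remark}[Truncating the Wald statistic does not suffice]
Let $X=(Y,V)$ with $Y\sim N(\theta,1)$ independent of $V$. Take $\hat\theta_n=\bar Y_n+\ind{V_1>n}$ and $\hat\sigma_n=1$. Condition (L) holds for every law of $V$. For unbounded $g$ and any constants $M_n\to\infty$,
\[
\E\big[g(\sqrt n|\hat\theta_n-\theta|)\wedge M_n\big]\ge\tfrac12\Pr(V>n)\big(g(\sqrt n)\wedge M_n\big).
\]
The right side diverges when the tail of $V$ is heavy enough. Under (L) alone, then, the statistic itself has to be modified.
\end{remark}

\section{Constructing Post-Hoc Intervals from Any Estimator}

\subsection{Subsample medians}\label{sec:medians}

For $b\le k$, define
\[
\check\theta_{k,b}=\operatorname{median}\{\hat\theta_b(X_I):I\in[k]_b\},\qquad
\check\sigma_{k,b}=\operatorname{median}\{\hat\sigma_b(X_I):I\in[k]_b\},
\]
taking the lower median when there are two. The following theorem underlies all our constructions. The proof is in Appendix~\ref{proof:linear}.

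\begin{theorem}\label{thm:linear}
Let (L) hold uniformly, and fix $\delta\in(0,1)$ and $\Lambda\ge1$. There are constants $M,b_0$ and functions $\chi=\chi_P$ with
\[
\E_P\chi=0,\qquad \E_P\chi^2\le1,\qquad|\chi|\le M,\qquad\E_P(\phi-\chi)^2\le\delta^2,
\]
such that, for all $P\in\calP$ and all integers $b\ge b_0$ and $J\ge2$, the event
\[
\calB(b,J)=\left\{\exists k\ge Jb:\ \left|\frac{\check\theta_{k,b}-\theta(P)}{\sigma_P}-\bar\chi_k\right|>\frac{\delta}{\sqrt b}\ \text{ or }\ \left|\frac{\check\sigma_{k,b}}{\sigma_P}-1\right|>\delta\right\}
\]
has probability at most $e^{-\Lambda J}$.
\end{theorem}

The idea is that each subsample is unlikely to have a large remainder, so it is exponentially unlikely that a fixed small fraction of them do. On the other subsamples the estimator is close to an average of bounded variables. Given the data, these averages are nearly symmetric about $\bar\chi_k$. Taking the median therefore costs no efficiency.

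The theorem yields the kind of almost-sure expansion that the sequential literature takes as a hypothesis. For $z\ge0$ with $2+z^2\le k$, let $b(k,z)$ be the largest power of two not exceeding $k/(2+z^2)$. Thus
\begin{equation}\label{eq:ratio}
2+z^2\le k/b(k,z)\le4+2z^2 .
\end{equation}

\begin{corollary}\label{cor:strassen}
Let (L) hold and put $b_k=b(k,\sqrt{\log\log k})$. Then, $P$-almost surely, $\check\sigma_{k,b_k}\to\sigma_P$ and
\[
\check\theta_{k,b_k}=\theta(P)+\sigma_P\bar\phi_k+o\big(\sqrt{k^{-1}\log\log k}\big).
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:linear} with $\Lambda=2$. The probabilities of $\calB(b,\lfloor2+\log\log b\rfloor)$ are summable over large powers of two, so almost surely only finitely many of these events occur. By \eqref{eq:ratio}, and the law of the iterated logarithm for $\phi-\chi$, the remainder is eventually at most $3\delta\sigma_P\sqrt{k^{-1}\log\log k}$. Also $|\check\sigma_{k,b_k}/\sigma_P-1|\le\delta$ eventually. Let $\delta\to0$ along a sequence.
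\end{proof}

\subsection{A sub-Gaussian version of the Wald statistic}\label{sec:statistic}

To test a deviation of $z$ standard errors, we use subsamples of size about $k/(2+z^2)$. The error in Theorem~\ref{thm:linear} is then a small multiple of $1+z$ standard errors. The exceptional event is also much rarer than a Gaussian deviation of size $z$.

Fix a sequence $\ell_m\to\infty$ with $\ell_m/m\to0$. This is the only tuning parameter. We consider only $m$ large enough that $3\le\ell_m\le m$. For $k\ge m$ and $0\le z\le z_{k,m}:=\sqrt{k/\ell_m}$, we have $b(k,z)\ge\ell_m/6$. Define the open intervals
\[
C_k(z)=\left(\check\theta_{k,b(k,z)}\pm z\,\frac{\check\sigma_{k,b(k,z)}}{\sqrt k}\right)
\]
and the statistic
\begin{equation}\label{eq:stat}
\tT_k^{(m)}(\theta)=\max\{z\in[0,z_{k,m}]:\theta\notin C_k(z)\}.
\end{equation}
The maximum exists because $C_k(0)$ is empty and $z\mapsto b(k,z)$ is a left-continuous step function. The index $m$ will serve as a burn-in in Section~\ref{sec:seq}. At a fixed sample size we use $\tT_n=\tT_n^{(n)}$. Note that
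\begin{equation}\label{eq:invert}
\{\theta:\tT_k^{(m)}(\theta)<w\}=\bigcap_{w\le z\le z_{k,m}}C_k(z).
\end{equation}
This set is an interval contained in $C_k(w)$ if $w\le z_{k,m}$, and it is $\R$ otherwise.

We compare \eqref{eq:stat} with the oracle Wald statistic $Y_k(\theta)=\sqrt k\,|\theta(P)+\sigma_P\bar\phi_k-\theta|/\sigma_P$. The next result is proved in Appendix~\ref{proof:stat}.

\begin{theorem}\label{thm:stat}
Let (L) hold uniformly. The following hold uniformly in $P\in\calP$.
\begin{enumerate}
\item[(a)] Fix $L\ge1$ and $\eta\in(0,1)$. With probability tending to one as $m\to\infty$, for all $k\in[m,Lm]$ and all $\theta\in\R$,
\[
\min\{z_{k,m},\,(1-\eta)Y_k(\theta)-\eta\}\le\tT_k^{(m)}(\theta)\le(1+\eta)Y_k(\theta)+\eta .
\]
\item[(b)] For each $s>1$ there are $C=C(s)$ and $m_0$ such that, for all $N\ge m\ge m_0$ and all $z\ge0$,
\[
P\Big(\max_{N\le k\le2N}\tT_k^{(m)}(\theta(P))\ge z\Big)\le Ce^{-z^2/(2s)} .
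\]
\item[(c)] For each $\gamma>0$, as $m\to\infty$,
\[
\sup\left\{\left|\frac{\check\sigma_{k,b(k,z)}}{\sigma_P}-1\right|:\ k\ge m,\ \gamma\log\log(ek/m)\le z^2\le k/\ell_m\right\}\to0\quad\text{in probability}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Computation]\label{rem:mc}
At time $k$, for each power of two $b\le k/2$, the medians may be taken over $k$ tuples drawn independently and uniformly from $[k]_b$. This uses at most $k\log_2k$ evaluations of the estimator, and all our results remain true. The check is at the end of Appendix~\ref{proof:linear}.
\end{remark}

\subsection{Which Gaussian intervals are attainable}\label{sec:char}

Given $g$, define
\[
\calH_n^g(\alpha)=\{\theta:g(\tT_n(\theta))<1/\alpha\}=\{\theta:\tT_n(\theta)<w(\alpha)\}.
\]
By Theorem~\ref{thm:stat}(a) and (L), these intervals agree to first order with $\hat\theta_n\pm w(\alpha)\hat\sigma_n/\sqrt n$. Precisely, fix $\eta>0$. With probability tending to one, simultaneously for all $\alpha$ with $w(\alpha)\le\sqrt{n/\ell_n}$, the set $\calH_n^g(\alpha)$ lies between the Wald intervals with multipliers $w(\alpha)\pm\eta(1+w(\alpha))$.

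Our main theorem says when these intervals are valid, and shows that no other method attains a width that they miss. The proof is in Appendix~\ref{proof:char}.

\begin{theorem}\label{thm:char}
Let $g:[0,\infty)\to[0,\infty)$ be nondecreasing and right-continuous. The following are equivalent.
\begin{enumerate}
\item[(i)] $r_g(1+)\le1$.
\item[(ii)] $r_g(1)\le1$ and \eqref{eq:gap} holds.
\item[(iii)] For every model and estimator satisfying (L), $(\calH_n^g)$ is an \aphci. It is $\calP$-uniform whenever (L) holds uniformly.
\item[(iv)] There is some \aphci{} $(\calH_n)$ for the mean over $\calM_2$ such that, for each $\alpha$ and each compactly supported $P\in\calM_2$,
\[
\sqrt n\,\diam\calH_n(\alpha)\le2\sigma_Pw(\alpha)+o_P(1).
\]
\end{enumerate}
\end{theorem}

In (iv) the intervals are arbitrary. They need not be nested or centered at the sample mean, and only pointwise validity is required.

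Condition \eqref{eq:gap} is the implicit truncation anticipated in \cite{source}. With Gaussian data, post-hoc intervals can be as narrow as the classical ones to first order as $\alpha\to0$. With only a finite variance they must be wider by a factor bounded away from one, although that factor can be as close to one as we like. The restriction comes from requiring validity over all of $\calM_2$. Over a class on which the central limit theorem holds uniformly, a slowly growing deterministic truncation makes every $g$ with $r_g(1)\le1$ attainable.

The method of mixtures in \cite[Section 3.3]{source} was restricted to compactly supported priors. We can now say exactly which priors are allowed.

\begin{corollary}\label{cor:mix}
Let $\pi$ be a probability measure on $\R$, and let $g(z)=\int\cosh(\lambda z)e^{-\lambda^2/2}\,\pi(d\lambda)$. The conditions of Theorem~\ref{thm:char} hold if and only if $\int e^{\epsilon\lambda^2}\pi(d\lambda)<\infty$ for some $\epsilon>0$.
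\end{corollary}
\begin{proof}
By Tonelli's theorem, $r_g(s)=\int e^{(s^2-1)\lambda^2/2}\pi(d\lambda)$. Apply dominated convergence.
\end{proof}

So Gaussian mixtures are available for every asymptotically linear estimator. Cauchy and Laplace mixtures are unavailable even for the mean.

\subsection{The range of informative levels}\label{sec:range}

The statistic \eqref{eq:stat} is also truncated explicitly, at $\sqrt{n/\ell_n}$. This too is best possible.

\begin{proposition}\label{prop:range}
\begin{enumerate}
\item[(a)] Let (L) hold, let $w(\alpha)=O(\sqrt{\log(1/\alpha)})$ as $\alpha\to0$, and let $\alpha_n\to0$ with $\log(1/\alpha_n)=o(n)$. For a suitable $(\ell_n)$, we have $\sqrt n\,\diam\calH_n^g(\alpha)\le(2+o_P(1))\sigma_Pw(\alpha)$ uniformly over $\alpha\ge\alpha_n$.
\item[(b)] For every \aphci{} for the mean over $\calM_2$, every $P\in\calM_2$ and every $c>0$, we have $\diam\calH_n(e^{-cn})\to\infty$ in $P$-probability.
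\end{enumerate}
\end{proposition}
\begin{proof}
For (a), choose $\ell_n\to\infty$ with $\ell_n\log(1/\alpha_n)=o(n)$. Then use \eqref{eq:invert} and Theorem~\ref{thm:stat}(c).

For (b), fix $\theta\in\R$ and $\epsilon\in(0,1)$ with $1-\epsilon>e^{-c}$. Choose $y$ so that $Q=(1-\epsilon)P+\epsilon\delta_y$ has mean $\theta$. Since $Q^n\ge(1-\epsilon)^nP^n$,
\[
P(\theta\notin\calH_n(e^{-cn}))\le(1-\epsilon)^{-n}e^{-cn}\,\risk(\calH_n;Q)\to0 .
\]
Apply this to two values of $\theta$ that are far apart.
\end{proof}

\section{Post-Hoc Sequential Inference}\label{sec:seq}

\subsection{Definitions}

Stopping times are finite, and refer to the filtration generated by the observations and any independent randomization.

\begin{definition}
An array $(\calH_k^{(m)})_{k\ge m}$ is a $\calP$-uniform \emph{asymptotic post-hoc confidence sequence} (\aphcs) if
\[
\limsup_{m\to\infty}\ \sup_{P\in\calP}\ \sup_{\tau\ge m}\ \risk(\calH_\tau^{(m)};P)\le1 .
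\]
It is a pointwise \aphcs{} if this holds for each singleton $\{P\}$.
\end{definition}

This is stronger than \cite[Definition 4.1]{source}, because the stopping time may change with $m$ and $P$, and no levels are excluded. It corresponds to the infinite-horizon asymptotic e-processes of \cite{msm}.

For the Gaussian benchmark, let $B$ be a standard Brownian motion and let $Z_t=|B_t|/\sqrt t$. Let $G:[0,\infty)\times[1,\infty)\to[0,\infty)$ be continuous, and nondecreasing in its first argument. Define
\[
r_G(s)=\sup_{\tau\ge1}\E\,G(sZ_\tau,\tau),
\]
where $\tau$ ranges over almost surely finite stopping times of $B$. Thus $r_G(1)\le1$ says that $G(Z_t,t)$ is an e-process for Brownian motion on $t\ge1$.

\subsection{Transferring Brownian e-processes}

The following theorem is proved in Appendix~\ref{proof:seq}.

\begin{theorem}\label{thm:seq}
Let (L) hold uniformly. For every $G$ as above,
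\[
\limsup_{m\to\infty}\ \sup_{P\in\calP}\ \sup_{\tau\ge m}\ \E_P\Big[G\big(\tT_\tau^{(m)}(\theta(P)),\,\tau/m\big)\Big]\le r_G(1+).
\]
Hence, if $r_G(1+)\le1$, the intervals $\{\theta:G(\tT_k^{(m)}(\theta),k/m)<1/\alpha\}$ form a $\calP$-uniform \aphcs. In particular, if $r_G(1)\le1$, this conclusion holds for $(z,t)\mapsto G(z/s,t)$, for every $s>1$.
\end{theorem}

For an example, fix $s>1$ and take $G(z,t)=c\,e^{z^2/(2s)}/\log(et)$. Choose $p,s'>1$ with $p(s')^2<s$. Brownian scaling, and the Gaussian tail of $\max_{1\le t\le2}Z_t$, give
\[
\E\sup_{t\ge1}G(s'Z_t,t)^p\le Cc^p\sum_{j\ge0}(1+j\log2)^{-p}<\infty .
\]
So $r_G(1+)\le1$ for a small enough $c=c_s\le1$. By \eqref{eq:invert} and Theorem~\ref{thm:stat}(c), the resulting \aphcs{} has half-width at most
\[
(1+o_P(1))\,\sigma_P\sqrt{\frac{2s\,\{\log\log(ek/m)+\log(1/(c_s\alpha))\}}{k}} .
\]
This bound holds simultaneously for all $k\ge m$ and $\alpha\le1$ for which the numerator is at most $k/\ell_m$. The leading constant is within the factor $\sqrt s$ of the law of the iterated logarithm. For a fixed burn-in, every level eventually falls in this range.

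At a level fixed in advance, no widening is needed.

\begin{corollary}\label{cor:fixed}
Let (L) hold uniformly. Let $w:[1,\infty)\to(0,\infty)$ be continuous, with $\liminf_{t\to\infty}w(t)/\sqrt{2\log\log t}>1$. Then
\[
\limsup_{m\to\infty}\sup_{P\in\calP}P\big(\exists k\ge m:\tT_k^{(m)}(\theta(P))\ge w(k/m)\big)\le\Pr\big(\exists t\ge1:Z_t\ge w(t)\big).
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:seq} to $G(z,t)=1\wedge(1+(z/w(t)-1)/\eta)_+$, and to the first crossing time truncated at an arbitrary finite horizon. This bounds the left side by $\Pr(\sup_tZ_t/w(t)\ge1-2\eta)$. Let $\eta\to0$. By the law of the iterated logarithm, the supremum is attained whenever it is at least one.
\end{proof}

\subsection{The necessity of widening}

The obstruction \eqref{eq:gap} persists uniformly over time. The proof is in Appendix~\ref{proof:seqlower}.

\begin{proposition}\label{prop:seqlower}
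Let $(\calH_k^{(m)})$ be any pointwise \aphcs{} for the mean over $\calM_2$, and let $w(\alpha,t)$ be nonincreasing in $\alpha$. Suppose that, for each $\alpha>0$, each $t\ge1$ and each compactly supported $P\in\calM_2$,
\[
\sqrt k\,\diam\calH_k^{(m)}(\alpha)\le2\sigma_Pw(\alpha,t)+o_P(1)\qquad\text{for }k=\lceil mt\rceil,\ m\to\infty .
\]
Then $\liminf_{\alpha\to0}\inf_{t\ge1}w(\alpha,t)/\sqrt{2\log(1/\alpha)}>1$.
\end{proposition}

Robbins' normal mixture with prior variance $\rho$ has the boundary
\[
w(\alpha,t)^2=\Big(1+\frac1{\rho t}\Big)\big\{2\log(1/\alpha)+\log(1+\rho t)\big\}.
\]
Taking $t=\log(1/\alpha)$ shows that it violates the conclusion of the proposition. Under a finite variance alone, no post-hoc confidence sequence has this boundary as its limit. By Theorem~\ref{thm:seq}, every multiple of it by a constant $s>1$ is attained, for every asymptotically linear estimator.

\section{Conclusions}\label{sec:conclusions}

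For iid data, post-hoc and anytime-valid inference require no assumptions beyond those behind the Wald interval. One statistic serves for all levels, all stopping times and all attainable width functions. At a fixed sample size the cost is determined exactly. It consists of the cost already present in the Gaussian model, a strict but arbitrarily small loss in the constant as $\alpha\to0$, and the loss of exponentially small levels.

Some limitations remain. We treat scalar estimands and influence functions with finite variance, so the infinite-variance cases of \cite{source} are not covered. The guarantees are asymptotic, and we have not studied how quickly they take effect. In the sequential setting we have a sufficient condition and a necessary condition, but not a full characterization. In particular, we do not know whether boundaries that are critical for the law of the iterated logarithm can be attained under (L) alone.

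\appendix

\section{Omitted Proofs}\label{app:proofs}

We use two classical inequalities. The first is the Berry--Esseen bound for sampling without replacement \cite{hoglund}. Let $y_1,\dots,y_k\in[-M,M]$ have mean $\bar y$ and variance $v=k^{-1}\sum_i(y_i-\bar y)^2>0$. If $I$ is uniform on $[k]_b$ with $b<k$, then for an absolute constant $C_0$,
\begin{equation}\label{eq:hoglund}
\sup_x\left|\Pr\left(\frac{\sqrt b\,(\bar y_I-\bar y)}{\sqrt{v(1-b/k)}}\le x\right)-\Phi(x)\right|\le\frac{C_0M}{\sqrt{vb(1-b/k)}} .
\end{equation}
The second is Bernstein's maximal inequality. If $\E\chi=0$, $\E\chi^2\le1$ and $|\chi|\le M$, then
\begin{equation}\label{eq:bernstein}
P\Big(\max_{k\le n}|k\bar\chi_k|\ge x\Big)\le2\exp\left(-\frac{x^2}{2n+2Mx/3}\right).
\end{equation}

\begin{lemma}\label{lem:vote}
Let $A$ be a measurable set of $b$-tuples of observations with $P^b(A)\le p$, where $p\in(0,1)$. Let $U_k$ be the fraction of $I\in[k]_b$ with $X_I\in A$. For every integer $J\ge1$ and every $u>0$,
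\[
P(\exists k\ge Jb:U_k\ge u)\le(2p^u)^J .
\]
\end{lemma}
\begin{proof}
Let $V$ count how many of the first $J$ disjoint blocks of length $b$ lie in $A$. Let $\mathcal E_k$ be the $\sigma$-field of events invariant under permutations of $X_1,\dots,X_k$. These $\sigma$-fields decrease with $k$, and $JU_k=\E[V\mid\mathcal E_k]$ for $k\ge Jb$. Hence $p^{-JU_k}$ is a reverse submartingale. By Doob's and Jensen's inequalities, the probability is at most $p^{Ju}\,\E p^{-V}\le p^{Ju}2^J$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}\label{proof:linear}

Define $c\in(0,1/6)$ by $1-\Phi(\delta/4)=1/2-3c$. Choose $p\in(0,1)$ with $2p^c\le e^{-\Lambda}/2$. Choose $M$ so that $\E_P[\phi^2\ind{|\phi|>M/2}]\le p\delta^2/32$ for all $P$, and put
\[
\chi=\phi\ind{|\phi|\le M/2}-\E_P[\phi\ind{|\phi|\le M/2}].
\]
Then $\E_P\chi=0$, $|\chi|\le M$, $\E_P\chi^2\le1$ and $\E_P(\phi-\chi)^2\le p\delta^2/32$. Also $\E_P\chi^2\ge(1-32^{-1/2})^2\ge2/3$. Below, $b_0$ is increased finitely many times, in ways that do not depend on $P$ or $J$.

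\paragraph{Step I.} Call a tuple $I$ \emph{bad} if $\Delta_b(X_I)>\delta/4$ or $\sqrt b\,|\bar\phi_I-\bar\chi_I|>\delta/4$. The first event has probability at most $p/2$ for $b\ge b_0$, by (L). The second has probability at most $p/2$, by Chebyshev's inequality. By Lemma~\ref{lem:vote}, outside an event of probability $(2p^c)^J\le e^{-\Lambda J}/4$, the fraction of bad tuples in $[k]_b$ is less than $c$ for every $k\ge Jb$.

\paragraph{Step II.} Let $v_k$ be the empirical variance of $\chi(X_1),\dots,\chi(X_k)$. Hoeffding's inequality, applied to $\chi$ and $\chi^2$, gives $P(v_k\notin[1/2,2])\le4e^{-\gamma k}$ for some $\gamma=\gamma(M)>0$. Sum over $k\ge Jb$. For $b\ge b_0$, outside an event of probability $e^{-\Lambda J}/2$, we have $v_k\in[1/2,2]$ for every $k\ge Jb$.

\paragraph{Step III.} Work outside these two events, and fix $k\ge Jb\ge2b$. The right side of \eqref{eq:hoglund} is at most $2C_0M/\sqrt b$, which is at most $c$ for $b\ge b_0$. Since $v_k(1-b/k)\le4$, the fraction of tuples with $\sqrt b(\bar\chi_I-\bar\chi_k)>\delta/2$ is at most $1-\Phi(\delta/4)+c=1/2-2c$. A tuple that is neither bad nor of this kind satisfies
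\[
\sqrt b\left(\frac{\hat\theta_b(X_I)-\theta(P)}{\sigma_P}-\bar\chi_k\right)\le\frac\delta4+\frac\delta4+\frac\delta2=\delta .
\]
So the left side exceeds $\delta$ for a fraction of tuples less than $1/2-c$. In the same way, it is below $-\delta$ for a fraction less than $1/2-c$. Its median therefore lies in $[-\delta,\delta]$. Finally, $|\hat\sigma_b(X_I)/\sigma_P-1|>\delta$ only for bad tuples, whose fraction is less than $c<1/2-c$. Thus $\calB(b,J)$ does not occur. \qed

\medskip
To verify Remark~\ref{rem:mc}, note that Step III involves three sets of tuples, each of relative size less than $1/2-c$. By Hoeffding's inequality, the chance that one of them receives at least half of $k$ random draws is at most $3e^{-2c^2k}$. The sum over $k\ge Jb$ is at most $e^{-\Lambda J}/4$ for large $b$. So Theorem~\ref{thm:linear} holds for the randomized medians, and the later proofs use the medians only through that theorem.

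\subsection{Proof of Theorem~\ref{thm:stat}}\label{proof:stat}

In each part we apply Theorem~\ref{thm:linear} with $m$ so large that $\ell_m/6\ge b_0$. The letter $b$ ranges over powers of two that are at least $\ell_m/6$. For $b\le m$, put $J_b=2\vee\lfloor m/b\rfloor$. If $k\ge m$ and $b=b(k,z)\le m$, then $k\ge J_bb$. Moreover,
\begin{equation}\label{eq:smallb}
\sum_{b\le m}P(\calB(b,J_b))\le\sum_{i\ge0}e^{-\Lambda(2\vee2^i)}\le3e^{-2\Lambda}.
\end{equation}

\paragraph{Part (a).} Let $\delta<1/3$, and put $J_b=2$ for $m<b\le Lm$. The union of the events $\calB(b,J_b)$ over $b\le Lm$ has probability at most $(4+\log_2L)e^{-2\Lambda}$. By Kolmogorov's inequality, outside an event of probability $L\delta$, we have $\sqrt k|\bar\phi_k-\bar\chi_k|\le\sqrt\delta$ for all $k\in[m,Lm]$.

Work outside all these events. For $k\in[m,Lm]$, $z\le z_{k,m}$, $b=b(k,z)$ and any $\theta$, \eqref{eq:ratio} gives
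\[
\left|\frac{\sqrt k\,|\check\theta_{k,b}-\theta|}{\sigma_P}-Y_k(\theta)\right|\le\sqrt\delta+\delta\sqrt{k/b}\le3\sqrt\delta+2\delta z .
\]
Also $|\check\sigma_{k,b}/\sigma_P-1|\le\delta$. Hence $\theta\notin C_k(z)$ implies $(1-3\delta)z\le Y_k(\theta)+3\sqrt\delta$. Conversely, $(1+3\delta)z\le Y_k(\theta)-3\sqrt\delta$ implies $\theta\notin C_k(z)$. Therefore
\[
\min\left\{z_{k,m},\frac{Y_k(\theta)-3\sqrt\delta}{1+3\delta}\right\}\le\tT_k^{(m)}(\theta)\le\frac{Y_k(\theta)+3\sqrt\delta}{1-3\delta}.
\]
The claim follows by taking $\delta$ small and $\Lambda$ large.

\paragraph{Part (b).} Take $\Lambda=1$, and take $\delta<1/4$ with $(1+2\delta)/(1-4\delta)^2\le s$. We may assume $1\le z\le\sqrt{2N/\ell_m}$. Indeed, smaller $z$ are absorbed in $C$, and for larger $z$ the event is empty.

List the values $b\le2N/(2+z^2)$ in decreasing order, starting from index $i=0$. To the $i$-th value attach
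\[
J_i=\lfloor2^{(i-1)_+}(2+z^2)\rfloor\ge2^{(i-1)_+}+z^2 .
\]
The union of the corresponding events $\calB(b,J_i)$ has probability at most $\sum_ie^{-J_i}\le e^{-z^2}$.

Work outside this union, and suppose that $y=\tT_k^{(m)}(\theta(P))\ge z$ for some $k\in[N,2N]$. Then $b=b(k,y)$ is in the list. If it is the $i$-th value, then $k/b\ge2+z^2$ and $k/b\ge N/b\ge2^{i-1}(2+z^2)$, so $k\ge J_ib$. Since $\theta(P)\notin C_k(y)$, and $\sqrt{k/b}\le3y$ by \eqref{eq:ratio},
\[
(1-\delta)y\le\sqrt k\,|\bar\chi_k|+3\delta y .
\]
Hence $\sqrt k|\bar\chi_k|\ge u:=(1-4\delta)z$.

Cover $[N,2N]$ by $\lceil1/\delta\rceil$ intervals of the form $[N',(1+\delta)N']$ with $N'\ge N$. On each, apply \eqref{eq:bernstein} with $x=u\sqrt{N'}$. For large $m$ we have $Mu/\sqrt{N'}\le M\sqrt{2/\ell_m}\le\delta$. The probability in (b) is thus at most
\[
e^{-z^2}+2\lceil1/\delta\rceil\exp\left(-\frac{u^2}{2(1+2\delta)}\right)\le(1+2\lceil1/\delta\rceil)\,e^{-z^2/(2s)} .
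\]

\paragraph{Part (c).} For $b>m$, put $J_b=\lfloor2+\gamma\log\log(eb/m)\rfloor$. Every pair $(k,z)$ in the supremum has $k\ge J_bb$ for $b=b(k,z)$, by \eqref{eq:ratio} and $k\ge b$. Using \eqref{eq:smallb}, the supremum exceeds $\delta$ with probability at most
\[
3e^{-2\Lambda}+e^{-\Lambda}\sum_{i\ge0}(1+i\log2)^{-\gamma\Lambda}.
\]
This tends to zero as $\Lambda\to\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:char}}\label{proof:char}

\subsubsection{Sufficiency}

Assume (i). Then $r_g(1)\le1$, and $r_g(s)<\infty$ for some $s>1$. Markov's inequality gives $\psi(w(\alpha)/s)\le\alpha r_g(s)$. So the limit inferior in \eqref{eq:gap} is at least $s$, and (ii) holds.

Assume (ii). There is $s>1$ with $w(\alpha)^2\ge2s\log(1/\alpha)$ for all small $\alpha$. Taking $\alpha=1/g(z)$, for which $w(\alpha)\le z$, shows that
\begin{equation}\label{eq:envelope}
g(z)\le Ce^{z^2/(2s)}\qquad\text{for all }z\ge0 .
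\end{equation}
Dominated convergence and right-continuity give $r_g(1+)=r_g(1)$, so (i) holds.

To deduce (iii), let (L) hold uniformly and take any sequence $P_n\in\calP$. Lindeberg's theorem and Theorem~\ref{thm:stat}(a) show that $\tT_n(\theta(P_n))$ converges in law to $|Z|$. Theorem~\ref{thm:stat}(b), applied with $\sqrt s$, and \eqref{eq:envelope} give
\[
P_n\big(g(\tT_n(\theta(P_n)))\ge x\big)\le C'x^{-\sqrt s}
\]
for all large $n$ and all $x>0$. These variables are therefore uniformly integrable. Since $g$ is continuous almost everywhere, $\risk(\calH_n^g;P_n)\to r_g(1)\le1$.

Assume (iii). The sample mean and the sample standard deviation, replaced by one when it vanishes, satisfy (L) on $\calM_2$. The diameter bound in (iv) follows from \eqref{eq:invert} and Theorem~\ref{thm:stat}(c).

\subsubsection{Necessity}

It remains to show that (iv) implies (ii). We begin with a local lower bound of a standard type. Let $P_0\in\calM_2$ be compactly supported, with mean $\mu_0$ and variance $\sigma^2$. For bounded $h$ and large $n$, let $P_{n,h}$ have density $1+h(x-\mu_0)/(\sigma\sqrt n)$ with respect to $P_0$. Its mean is $\mu_{n,h}=\mu_0+\sigma h/\sqrt n$.

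\begin{lemma}\label{lem:local}
Let $v\ge0$. Let $K_n$ be random intervals, based on $n$ observations, of length at most $2v+o_{P_0}(1)$. Then for every $H\ge1$,
\[
\liminf_{n\to\infty}\frac1{2H}\int_{-H}^HP_{n,h}(h\notin K_n)\,dh\ge(1-H^{-1/2})\big(\psi(v)-\psi(\sqrt H)\big).
\]
\end{lemma}
\begin{proof}
Let $\xi_n=\sqrt n(\bar X_n-\mu_0)/\sigma$. By Taylor expansion, the likelihood ratio $dP_{n,h}^n/dP_0^n$ equals $(1+o_{P_0}(1))\varphi(h-\xi_n)/\varphi(\xi_n)$, uniformly over $|h|\le H$. The integral in the statement is the $P_0$-expectation of the integral of this ratio over $[-H,H]\setminus K_n$.

Among intervals of a given length, the centered one has the largest Gaussian mass. So on the event $|\xi_n|\le H-\sqrt H$,
\[
\int_{[-H,H]\setminus K_n}\varphi(h-\xi_n)\,dh\ge\psi(v)-\psi(\sqrt H)-o_{P_0}(1).
\]
Now $\xi_n$ converges in law to $Z$, and $\E[\ind{|Z|\le H-\sqrt H}/\varphi(Z)]=2(H-\sqrt H)$. Fatou's lemma completes the proof.
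\end{proof}

\paragraph{Step I: pointwise validity is uniform on some ball.}
Give $\calM_2$ the metric $\|P-Q\|=\int(1+x^2)\,d|P-Q|$. It is an open subset of the complete space of laws with finite second moment, so it is a Baire space. The mean is continuous on it, and compactly supported laws are dense.

Replace each $\calH_n(\alpha)$ by the closed interval with the same endpoints. This preserves the diameter and does not increase the risk. Define
\[
e_n(\theta)=\sup_{\alpha\in\mathbb Q,\ \alpha>0}\frac{\ind{\theta\notin\calH_n(\alpha)}}{\alpha},\qquad R_n(P)=\E_P\,e_n(\mu(P))\le\risk(\calH_n;P).
\]
The function $e_n$ is lower semicontinuous in $\theta$. If $P_j\to P$ and $A>0$, then
\[
R_n(P_j)\ge\E_P[e_n(\mu(P_j))\wedge A]-An\|P_j-P\| .
\]
Apply Fatou's lemma, and then let $A\to\infty$. This shows that $R_n$ is lower semicontinuous.

Fix $\delta>0$. The sets $\{P:\sup_{n\ge N}R_n(P)\le1+\delta\}$, $N\ge1$, are closed and cover $\calM_2$. By Baire's theorem, one of them contains a ball. So there are a compactly supported $P_0\in\calM_2$, a radius $\rho>0$ and an integer $N$ such that
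\begin{equation}\label{eq:ball}
R_n(Q)\le1+\delta\qquad\text{whenever }n\ge N,\ Q\in\calM_2,\ \|Q-P_0\|<\rho .
\end{equation}

\paragraph{Step II: the Gaussian risk constraint.}
Take rationals $0=x_0<x_1<\dots<x_p$. For every $\theta$,
\[
e_n(\theta)\ge\sum_{i=1}^p(x_i-x_{i-1})\ind{\theta\notin\calH_n(1/x_i)} .
\]
For large $n$, all $P_{n,h}$ with $|h|\le H$ lie in the ball \eqref{eq:ball}. Put $\theta=\mu_{n,h}$, take expectations under $P_{n,h}$, and average over $h$. Apply Lemma~\ref{lem:local} to $K_n=\{h:\mu_{n,h}\in\calH_n(1/x_i)\}$ for each $i$ with $w(1/x_i)<\infty$, and let $H\to\infty$. This gives
\[
1+\delta\ge\sum_i(x_i-x_{i-1})\psi(w(1/x_i))=\sum_i(x_i-x_{i-1})\Pr(g(|Z|)\ge x_i).
\]
The supremum of the right side over partitions is $r_g(1)$. Since $\delta$ was arbitrary, $r_g(1)\le1$.

\paragraph{Step III: the gap.}
Use \eqref{eq:ball} with $\delta=1$, and put $\kappa=\sqrt{\rho/2}/\sigma$. Fix a rational $\alpha>0$ and a real $a>0$. Define
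\[
Q^\pm_{n,h}=\Big(1-\frac an\Big)P_{n,h}+\frac an\,\delta_{y_\pm},\qquad y_\pm=\mu_{n,h}\pm\kappa\sigma\sqrt{n/a}.
\]
These laws have means $\mu^\pm_{n,h}=\mu_{n,h}\pm\kappa\sigma\sqrt{a/n}$. Uniformly over $|h|\le H$, we have $\|Q_{n,h}^\pm-P_0\|\le\kappa^2\sigma^2+o(1)$, which is less than $\rho$ for large $n$. Since $(Q^\pm_{n,h})^n\ge(1-a/n)^nP_{n,h}^n$, the bound \eqref{eq:ball} gives
\[
P_{n,h}\big(\mu^\pm_{n,h}\notin\calH_n(\alpha)\big)\le2\alpha(1-a/n)^{-n}.
\]
Let $K_n$ be the set of $h$ for which both $\mu^+_{n,h}$ and $\mu^-_{n,h}$ belong to $\calH_n(\alpha)$. It is an interval of length at most $2(w(\alpha)-\kappa\sqrt a)_++o_{P_0}(1)$. Lemma~\ref{lem:local} with $H\to\infty$ yields
\begin{equation}\label{eq:key}
\psi\big((w(\alpha)-\kappa\sqrt a)_+\big)\le4\alpha e^a .
\end{equation}
This is also true, trivially, when $w(\alpha)=\infty$.

Take $a=\beta\log(1/\alpha)$ with $\beta=\kappa^2/(2+\kappa^2)$. The right side of \eqref{eq:key} is then $4\alpha^{1-\beta}$. As $\alpha\to0$ through the rationals,
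\[
\frac{w(\alpha)}{\sqrt{\log(1/\alpha)}}\ge\kappa\sqrt\beta+\sqrt{2(1-\beta)}-o(1)=\sqrt{2+\kappa^2}-o(1).
\]
Monotonicity of $w$ extends this to all $\alpha$, which proves \eqref{eq:gap}. \qed

\subsection{Proof of Theorem~\ref{thm:seq}}\label{proof:seq}

Fix $s>1$ with $r:=r_G(s)<\infty$. It suffices to bound the limit superior by $r$. Write $E_k=G(\tT_k^{(m)}(\theta(P)),k/m)$.

For $j\ge0$ and $x>0$, let $z_j(x)$ be the least $z\ge0$ such that $G(z,t)\ge x$ for some $t\in[2^j,2^{j+1}]$. Let $t_j=t_j(x)$ be such a $t$. If there is no such $z$, put $z_j(x)=\infty$ and $t_j=2^j$. Define
\[
a_j(x)=\exp\left(-\frac{z_j(x)^2}{2s^{3/2}}\right),\qquad\Sigma_i(x)=\sum_{j\ge i}a_j(x),\qquad\lambda=\inf\{x>0:\Sigma_0(x)<\infty\}.
\]
The number $\lambda$ will be the payoff that can be secured by waiting indefinitely.

\paragraph{Step I: Brownian crossings.}
Choose an integer $q\ge2$ with $s^2(1-2^{1-q})>s^{3/2}$. For $j\ge q$ we have $t_{j-q}\le2^{1-q}t_j$. Given the path up to time $t_{j-q}$, the variable $B_{t_j}/\sqrt{t_j}$ is therefore normal with variance at least $1-2^{1-q}$. A two-sided normal tail is smallest when the mean is zero. So the conditional probability that $sZ_{t_j}\ge z_j(x)$ is at least
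\[
\psi\left(\frac{z_j(x)}{s\sqrt{1-2^{1-q}}}\right)\ge c\,a_j(x),
\]
for some $c=c(s)>0$. For $j<q$ the same bound holds unconditionally. Multiply along the residue class modulo $q$ that contributes most to $\Sigma_i(x)$. This gives
\begin{equation}\label{eq:cross}
\Pr\big(\exists j\ge i:G(sZ_{t_j},t_j)\ge x\big)\ge1-\exp(-c\,\Sigma_i(x)/q).
\end{equation}

We draw two conclusions. First, if $0<x<\lambda$, then the left side of \eqref{eq:cross} equals one for every $i$. Second, stopping at the first such $t_j$, truncated at a finite horizon, shows that the left side is at most $r/x$. Hence
\begin{equation}\label{eq:sigma}
\Sigma_0(x)\le\frac{2qr}{cx}\qquad\text{for }x>2r .
\end{equation}
In particular, $\lambda$ is finite.

\paragraph{Step II: distant times.}
Apply Theorem~\ref{thm:stat}(b) on each interval $[2^jm,2^{j+1}m]$. For $m\ge m_0$ and all $P$,
\[
P\Big(\sup_{k\ge2^im}E_k>x\Big)\le C\sum_{j\ge i}a_j(x)^{\sqrt s}\le C\,\Sigma_i(x)^{\sqrt s}.
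\]
By \eqref{eq:sigma}, the right side is $O(x^{-\sqrt s})$ as $x\to\infty$. So the variables $E^*=\sup_{k\ge m}E_k$ are uniformly integrable over $m\ge m_0$ and $P\in\calP$. Moreover,
\[
\E_P\Big(\sup_{k\ge2^im}E_k-\lambda\Big)_+\le\int_\lambda^\infty\big(1\wedge C\,\Sigma_i(x)^{\sqrt s}\big)\,dx .
\]
The integral tends to zero as $i\to\infty$, by dominated convergence. Fix $\eta>0$. Choose $i_0\ge1$ so that the integral is at most $\eta$ for $i=i_0$, and put $L=2^{i_0}$.

\paragraph{Step III: reduction to a finite grid.}
Take arbitrary sequences $P_m\in\calP$ and $\tau_m\ge m$, and drop their index. Let $W_k=k\bar\phi_k/\sqrt m$. Donsker's theorem for Lindeberg arrays shows that $(W_{\lceil mt\rceil})_{t\le L}$ converges in law to $B$.

By uniform integrability, there is $\eta'>0$ such that $\E[E^*\mathbf 1_F]\le\eta$ whenever $P(F)\le\eta'$. By Kolmogorov's inequality, there is $A$ such that $\max_{k\le Lm}|W_k|\le A$ with probability at least $1-\eta'/2$. Define
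\[
h(x,t)=G(|x|/\sqrt t,\,t)\,\min\{1,(A+1-|x|)_+\}.
\]
This function is bounded and uniformly continuous on $\R\times[1,L]$.

Consider a grid $1=u_0<\dots<u_n=L$, and put $k_i=\lceil mu_i\rceil$. We use Theorem~\ref{thm:stat}(a), the asymptotic equicontinuity of $W$, and the uniform continuity of $G$ on $[0,A+1]\times[1,L]$. Together they show that, for a fine enough grid and all large $m$, the following holds outside an event of probability $\eta'$:
\[
E_k\le h(W_{k_i},u_i)+\eta\quad\text{for all }k\in[m,Lm],\text{ where $i$ is the least index with }k\le k_i .
\]
Let $\iota$ be the least $i$ with $\tau\le k_i$, and let $\iota=n$ if there is none. Then $k_\iota$ is a stopping time. Combining the last display with Step II,
\begin{equation}\label{eq:grid}
\E[E_\tau]\le\E\big[h(W_{k_\iota},u_\iota)\ind{\tau\le Lm}+\lambda\ind{\tau>Lm}\big]+3\eta .
\end{equation}

\paragraph{Step IV: comparison with Brownian optimal stopping.}
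Define by backward induction
\[
v_n(x)=h(x,L)\vee\lambda,\qquad v_i(x)=h(x,u_i)\vee\E\,v_{i+1}(x+B_{u_{i+1}}-B_{u_i}).
\]
Each $v_i$ is bounded and uniformly continuous, so its translates form a bounded equicontinuous family. The central limit theorem therefore gives
\[
\sup_x\big|\E\,v_{i+1}(x+W_{k_{i+1}}-W_{k_i})-\E\,v_{i+1}(x+B_{u_{i+1}}-B_{u_i})\big|\to0 .
\]
Thus $(v_i(W_{k_i}))_{i\le n}$ is a supermartingale, up to a deterministic error $o(1)$ at each of its $n$ steps. By optional stopping, the expectation on the right of \eqref{eq:grid} is at most
\[
\E\,v_\iota(W_{k_\iota})\le\E\,v_0(B_1)+o(1).
\]

Finally, $\E\,v_0(B_1)$ is the expected payoff of a Brownian stopping rule of the following form. It either stops at some $u_i$ and receives $h(B_{u_i},u_i)\le G(sZ_{u_i},u_i)$, or it reaches time $L$ and receives $\lambda$. If $\lambda=0$, this payoff is at most $r$. Otherwise fix $x\in(0,\lambda)$, and modify the second branch to stop at the first $t_j(x)$ with $j\ge i_0$ and $G(sZ_{t_j},t_j)\ge x$. By Step I, this time is almost surely finite. Hence $\E\,v_0(B_1)\le r+\lambda-x$.

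Letting $x\uparrow\lambda$ gives $\limsup_m\E[E_\tau]\le r+3\eta$. Since $\eta$ and the sequences were arbitrary, the bound in the theorem follows. For the last assertion of the theorem, note that $G_s(z,t)=G(z/s,t)$ satisfies $r_{G_s}(1+)\le r_{G_s}(s)=r_G(1)$. \qed

\subsection{Proof of Proposition~\ref{prop:seqlower}}\label{proof:seqlower}

Define $e_k^{(m)}$ from $\calH_k^{(m)}$ as in Step I of Appendix~\ref{proof:char}, and put
\[
R_m(P)=\sup_{k\ge m}\E_P\,e_k^{(m)}(\mu(P)).
\]
This is a supremum of lower semicontinuous functions, so it is lower semicontinuous. Deterministic times are stopping times, so $\limsup_mR_m(P)\le1$ for every $P\in\calM_2$. Baire's theorem again gives a compactly supported $P_0$ and a ball around it on which $R_m\le2$ for all large $m$.

For each fixed $t\ge1$, apply Step III of Appendix~\ref{proof:char} at the sample sizes $n=\lceil mt\rceil$. This gives \eqref{eq:key} with $w(\alpha,t)$ in place of $w(\alpha)$, and with a constant $\kappa>0$ that does not depend on $t$. The same choice of $a$ then yields
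\[
\liminf_{\alpha\to0}\ \inf_{t\ge1}\frac{w(\alpha,t)}{\sqrt{2\log(1/\alpha)}}\ge\sqrt{1+\kappa^2/2}>1 ,
\]
as claimed. \qed

\end{document}
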